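\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Sharp resolvent estimates for magnetic operators]
{The sharp range of uniform resolvent estimates for magnetic operators}
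\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=(i\partial+A)^2+V$ on $\R^n$, $n\ge3$, be nonnegative and nonresonant at zero, with $V\in L^{n/2}$ and a short range magnetic potential of arbitrary size. We determine the exponents for which the Kenig--Ruiz--Sogge estimate
\[
\|(H-z)^{-1}f\|_{L^q}\lesssim|z|^{\frac n2(\frac1p-\frac1q)-1}\|f\|_{L^p},
\qquad z\in\C\setminus[0,\infty),
\]
holds without any loss. If $A$ has $s$ derivatives in a scale invariant Besov sense, $0\le s\le\frac{n-1}{2n}$, the estimate is true in the part of the free range where $\frac1p-\frac12$ and $\frac12-\frac1q$ are at least $\frac{1-s}{n+1}$. For every other pair it fails for some potential of the class. Thus $\frac{n-1}{2n}$ is the exact regularity needed for the full free range. In particular, both the high frequency loss and the additional decay hypotheses can be removed from a theorem of D'Ancona and Yin, while the short range condition alone does not give the free range. We deduce Stein--Tomas and eigenvalue estimates with the same powers as for the Laplacian.
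\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $L^2$ norm of the free resolvent $R_0(z)=(-\Delta-z)^{-1}$ blows up when $z$ approaches $[0,\infty)$, but its norm between suitable Lebesgue spaces does not. This fact is closely related to Fourier restriction, and it is a basic tool in unique continuation and in the spectral theory of nonselfadjoint operators. In this paper we determine how much of it remains true for the magnetic Schr\"odinger operator
\begin{equation}\label{eq:H}
H=(i\partial+A(x))^2+V(x)\quad\text{on }\R^n,\qquad n\ge3,
\end{equation}
with real, short range potentials. The answer depends on the smoothness of $A$.

We recall the free theory \cite{KRS,Gut}; see \cite{KL} for a complete account. The estimate
\begin{equation}\label{eq:free}
\|R_0(z)f\|_{L^q}\lesssim|z|^{\theta(p,q)}\|f\|_{L^p},
\qquad \theta(p,q)=\tfrac n2\bigl(\tfrac1p-\tfrac1q\bigr)-1,
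\end{equation}
holds for all $z\in\C\setminus[0,\infty)$ if and only if $(\frac1p,\frac1q)$ lies in
\[
\Delta(n)=\bigl\{(\tfrac1p,\tfrac1q):\
\tfrac2{n+1}\le\tfrac1p-\tfrac1q\le\tfrac2n,\quad
\tfrac1p>\tfrac{n+1}{2n},\quad \tfrac1q<\tfrac{n-1}{2n}\bigr\}.
\]
Two closed sides of this trapezoid are missing: the side $\Gamma$ where $\frac1p=\frac{n+1}{2n}$, and the dual side $\Gamma'$ where $\frac1q=\frac{n-1}{2n}$. On them \eqref{eq:free} holds from $L^{p,1}$ to $L^{q,\infty}$ \cite{Gut,RXZ}. We shall use a family of smaller regions. For $0\le s\le s_n:=\frac{n-1}{2n}$, let
\[
\Delta(n,s)=\bigl\{(\tfrac1p,\tfrac1q)\in\Delta(n):\
\tfrac1p\ge\tfrac12+\tfrac{1-s}{n+1},\quad
\tfrac1q\le\tfrac12-\tfrac{1-s}{n+1}\bigr\}.
\]
These sets increase from the triangle $\Delta(n,0)$, which has a vertex at the Stein--Tomas exponents and is called $\Delta_1(n)$ in \cite{DY}, to $\Delta(n,s_n)=\Delta(n)$.

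For $A=0$, Mizutani \cite{Miz} extended \eqref{eq:free} to large scaling critical potentials $V$. A magnetic potential is harder to handle, since a first order term does not become small at high frequency. Ionescu and Schlag \cite{IS} proved a limiting absorption principle at the Stein--Tomas exponents which allows such terms, on compact energy intervals. Garc\'ia \cite{Gar} obtained the triangle $\Delta(n,0)$ at a fixed frequency, for divergence free potentials such that $A$ and the magnetic field decay like $|x|^{-1-\delta}$. Estimates uniform in the frequency are known in weighted $L^2$ spaces, see \cite{EGS,DA} and, for bounded potentials, \cite[Theorem 4.1]{LSV}. For potentials with the critical homogeneity, which we do not consider, we refer to \cite{FZZ,DGZ}.

The closest earlier result is due to D'Ancona and Yin \cite{DY}. Their Assumption \textbf{(H)} requires that $H$ be selfadjoint on $H^2$, nonnegative and nonresonant at zero, and that
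\begin{equation}\label{eq:DYass}
w|x|^2(V+i\partial\cdot A)\in L^\infty,\qquad
w\,x^TB\in L^\infty,\qquad
w|x|A\in L^\infty\cap\dot H^{1/2}_{2n}.
\end{equation}
Here $B$ is the magnetic field and $w=\bra{\log|x|}^\mu\bra x^\delta$ with $\mu>1$, $\delta>0$. Under \textbf{(H)} and the additional decay $|A|\lesssim|x|^{-1-\frac{n-1}{2n}-\delta}$ at infinity, they prove on $\Delta(n)$ that
\begin{equation}\label{eq:DY}
\|(H-z)^{-1}f\|_{L^q}\lesssim|z|^{\theta(p,q)}\bigl(1+|z|^{\frac{n-1}{4n}}\bigr)\|f\|_{L^p}.
\end{equation}
An alternative decay condition gives a larger loss. They leave open whether a loss is necessary, and which decay and regularity are really needed.

To state our hypotheses, let $C_j=\{2^j\le|x|<2^{j+1}\}$. Fix a radial $\varphi\in C_c^\infty(\{\frac12<|x|<2\})$ with $\sum_{j\in\mathbb Z}\varphi(2^{-j}x)=1$ for $x\ne0$, and set
\[
a_j(x)=2^j\varphi(x)A(2^jx).
\]
For $0<s<1$ we use the Besov norm
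\[
\|a\|_{B^s_{m,1}}=\|a\|_{L^m}+\sum_{k\ge0}2^{ks}\omega_m(a,2^{-k}),
\qquad
\omega_m(a,\rho)=\sup_{|h|\le\rho}\|a(\cdot-h)-a\|_{L^m}.
\]

\begin{definition}\label{def:class}
We write $A\in\cA^0$ if $\|A\|_{\cA^0}=\sum_{j\in\mathbb Z}2^j\|A\|_{L^\infty(C_j)}<\infty$. For $0<s<1$, we write $A\in\cA^s$ if $A\in\cA^0$ and
\begin{equation}\label{eq:As}
\sum_{j\in\mathbb Z}\|a_j\|_{B^s_{m,1}}<\infty
\qquad\text{for some } m\in\bigl(\tfrac{n-1}s,\infty\bigr].
\end{equation}
\end{definition}

Note that $\cA^0\subset L^n$. Hence, for $V\in L^{n/2}$, the operator \eqref{eq:H} is defined by a closed form on $H^1$, and this form is bounded on $\dot H^1$. We write $R(z)=(H-z)^{-1}$.

\medskip
\noindent\textbf{Assumption (A$_s$).}
The potentials $A\in\cA^s$ and $V\in L^{n/2}$ are real, $H\ge0$, and the equation $Hv=0$ has no nonzero solution $v\in\dot H^1$.
\medskip

By the diamagnetic inequality, the last two conditions are automatic if $V\ge0$. We can now state the main theorem.

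\begin{theorem}\label{the:main}
Let $n\ge3$, $0\le s\le s_n$, and assume \textbf{\textup{(A$_s$)}}. Then for $(\frac1p,\frac1q)\in\Delta(n,s)$
\begin{equation}\label{eq:main}
\|R(z)f\|_{L^q}\lesssim|z|^{\theta(p,q)}\|f\|_{L^p},
\qquad z\in\C\setminus[0,\infty).
\end{equation}
For $s=s_n$ this is the whole of $\Delta(n)$, and in addition
\begin{equation}\label{eq:weak}
\|R(z)f\|_{L^{q,\infty}}\lesssim|z|^{\theta(p,q)}\|f\|_{L^{p,1}},
\qquad (\tfrac1p,\tfrac1q)\in\Gamma\cup\Gamma',
\end{equation}
where at the two endpoints with $\frac1p-\frac1q=\frac2n$ we assume $V\in L^{n/2,1}$.
\end{theorem}

\begin{corollary}\label{cor:H}
Under Assumption \textbf{\textup{(H)}} of \cite{DY} alone, \eqref{eq:main} holds on all of $\Delta(n)$ and \eqref{eq:weak} holds on all of $\Gamma\cup\Gamma'$.
\end{corollary}

\begin{example}
Let $\rho(x)=(|x|^{1-\delta}+|x|^{1+\delta})^{-1}$, $\delta>0$. Every measurable $A$ with $|A|\lesssim\rho$ is in $\cA^0$. If moreover
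\[
|A(x)-A(y)|\lesssim\rho(x)\bigl(|x-y|/|x|\bigr)^{s'}
\qquad\text{for }|x-y|\le|x|/2,
\]
with $0<s'\le1$, then $A\in\cA^s$ for all $s<s'$. In particular, the full free range holds for compactly supported magnetic potentials which are H\"older continuous of order greater than $\frac{n-1}{2n}$.
\end{example}

The case $s=0$ also improves the second theorem of \cite{DY}, which gives the triangle $\Delta(n,0)$ with an extra factor $1+|z|^{-1/2}$ and under a pointwise bound on $\partial A$.

One might hope that a short range condition alone gives the whole free range. Our second theorem shows that this is false, and that Theorem \ref{the:main} is sharp for every $s$. Put
\[
\sigma(p)=\tfrac{n+3}2-\tfrac{n+1}p.
\]
The two conditions which define $\Delta(n,s)$ inside $\Delta(n)$ read $\sigma(p)\le s$ and $\sigma(q')\le s$.

\begin{theorem}\label{the:sharp}
Let $n\ge3$, $0<s<1$ and $V=0$. Each of the following statements holds for some sequence $r_k\to\infty$ and some real, divergence free potential $A$, which belongs to $\cA^{s'}$ for all $s'<s$ and is arbitrarily small in $\cA^0$. The exponents $1\le p<\infty$ and $1<q\le\infty$ are arbitrary.
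\begin{enumerate}[label=\textup{(\roman*)}]
\item $A$ is smooth, vanishes near $0$, satisfies $|\partial^\alpha A|\le C_\alpha\bra x^{-1-s}$ for all $\alpha$, and
\[
\|R(1+ir_k^{-2})\|_{L^{p,1}\to L^{q,\infty}}\gtrsim r_k^{\sigma(p)-s}.
\]
\item $A$ is compactly supported and H\"older continuous of order $s$, and
\[
\|R(z_k)\|_{L^{p,1}\to L^{q,\infty}}\gtrsim|z_k|^{\theta(p,q)+\frac12(\sigma(p)-s)},
\qquad z_k=r_k^2+i.
\]
\end{enumerate}
Consequently, for each $0\le s\le s_n$, estimate \eqref{eq:main} holds for all operators satisfying \textbf{\textup{(A$_s$)}} if and only if $(\frac1p,\frac1q)\in\Delta(n,s)$.
\end{theorem}

\begin{remark}
On $\Gamma$ we have $\sigma(p)=\frac{n-1}{2n}$. Hence neither the decay exponent $1+\frac{n-1}{2n}$ nor the power $\frac{n-1}{4n}$ in \eqref{eq:DY} can be lowered on the basis of the size of $A$ alone. Corollary \ref{cor:H} rests on the half derivative contained in \eqref{eq:DYass}. Indeed, for $s<s_n$ the potential in (i) satisfies all the other requirements of \textbf{(H)}. It also shows that the triangle in Garc\'ia's theorem cannot be enlarged.

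We make no claim of optimality for the secondary indices $m$ and $1$ of the Besov space in \eqref{eq:As}.
\end{remark}

The usual applications involve only the line $q=p'$, so they need no smoothness of $A$. In Section \ref{sec:restr} we prove the Stein--Tomas estimate for the spectral measure of $H$, with the same power of the energy as in the free case. Here we record the magnetic version of Frank's eigenvalue bound \cite{Fra}, which was obtained with a loss in \cite{DY}.

\begin{corollary}[Spectral enclosure]
Assume \textbf{\textup{(A$_0$)}}, and let $U\in L^r$ be complex valued, $\frac n2\le r\le\frac{n+1}2$. Every eigenvalue $z\notin[0,\infty)$ of the form sum $H+U$ satisfies $|z|^{r-\frac n2}\le C\|U\|_{L^r}^r$, with $C$ independent of $U$.
\end{corollary}

\begin{proof}
Let $\frac1p=\frac12+\frac1{2r}$, so that $(\frac1p,\frac1{p'})\in\Delta(n,0)$. An eigenfunction $v\in H^1\subset L^{p'}$ satisfies $v=-R(z)Uv$. Hence $\|v\|_{L^{p'}}\lesssim|z|^{\frac n{2r}-1}\|U\|_{L^r}\|v\|_{L^{p'}}$.
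\end{proof}

We close with an outline of the proofs. We rescale to unit frequency and localize $R(z)f$ to a cap of the unit sphere in Fourier space. The Helmholtz equation then becomes an evolution equation in the direction of the cap. We keep $A$ inside this evolution and solve it by a Dyson series, which converges for large $A$ because the times are ordered. A directional Volterra structure was used for $L^2$ estimates by Erdo\u gan, Goldberg and Schlag \cite{EGS}.

Each term of the series satisfies an $L^2$ estimate if the transversal slices of $A$ are bounded. It satisfies a dispersive estimate if the slices have integrable Fourier transform, by a variant of an observation of Journ\'e, Soffer and Sogge \cite{JSS}. The second condition costs $\frac{n-1}2$ derivatives, but it enters the endpoint estimate only with weight $\frac1n$. This is the origin of $s_n$. The commutators produced by the localization cost the same number of derivatives, and we control them by a scale invariant limiting absorption principle.

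In the counterexamples, $A$ acts as a lens which focuses a Knapp beam onto a unit ball. Potentials which oscillate in phase with the free waves were used in \cite{GV,EGG} to disprove dispersive and wave operator bounds.

\section{Estimates for the free resolvent}\label{sec:free}

We write $D=-i\partial$, $d=n-1$, $2^*=\frac{2n}{n-2}$, $2_*=\frac{2n}{n+2}$, and
\[
H_A=(i\partial+A)^2=-\Delta+W_A,\qquad W_A=-A\cdot D-D\cdot A+|A|^2,
\]
where $D\cdot A$ is the operator $u\mapsto D\cdot(Au)$. The relevant vertex of $\Delta(n,s)$ is given by
\[
\tfrac1{p_s}=\tfrac12+\tfrac{1+s}{n+1},\qquad
\tfrac1{q_s}=\tfrac12-\tfrac{1-s}{n+1}.
\]
Thus $p_0,q_0$ are the Stein--Tomas exponents, and $q_{s_n}=\frac{2n}d$. We set
\[
(\cP,\cQ)=(L^{p_s},L^{q_s})\quad\text{if }s<s_n,\qquad
(\cP,\cQ)=(L^{p_s,1},L^{q_s,\infty})\quad\text{if }s=s_n.
\]
By the results recalled in the Introduction, $R_0(z):\cP\to\cQ$ is uniformly bounded for $|z|\simeq1$.

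\subsection{Agmon--H\"ormander bounds}

Let
\[
\|f\|_{\cB}=\|f\|_{L^2(|x|<1)}+\sum_{j\ge0}2^{j/2}\|f\|_{L^2(C_j)},\qquad
\|u\|_{\cB^*}=\sup_{r\ge1}r^{-1/2}\|u\|_{L^2(|x|<r)}.
\]
We use the sum space $X=\cB+D\cdot\cB^n+L^{p_0}+L^{2_*}$ and the norm
\[
\|u\|_Y=\|u\|_{\cB^*}+\|\partial u\|_{\cB^*}+\|u\|_{L^{q_0}}+\|u\|_{L^{2^*}}.
\]
Then $H^1\subset Y$, $X\subset H^{-1}$, and $|\bra{f,u}|\lesssim\|f\|_X\|u\|_Y$ for $u\in H^1$. Ionescu and Schlag work with $\widetilde X=W^{-\frac1{n+1},p_0}+\bra D\cB$ and its dual. We have $X\subset\widetilde X$ and $\widetilde X^*\subset Y$, by Sobolev embedding and the boundedness of $D\bra D^{-1}$ and $\bra D^{-1}$ on $\cB$ and $\cB^*$. Hence \cite[Theorem 1.1]{IS} gives
\begin{equation}\label{eq:XY0}
\|R_0(z)f\|_Y\lesssim\|f\|_X,\qquad z=1+i\epsilon,\quad 0<|\epsilon|\le1.
\end{equation}
The lower order terms map $Y$ to $X$:
\begin{align}
\|(A\cdot D+D\cdot A)u\|_X&\lesssim
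\bigl(\|A\|_{L^n(|x|<1)}+\|\one{|x|\ge1}A\|_{\cA^0}\bigr)\|u\|_Y
\lesssim\|A\|_{\cA^0}\|u\|_Y,\label{eq:Abound}\\
\|Uu\|_X&\lesssim\|U\|_{L^{n/2}+L^{(n+1)/2}}\|u\|_Y.\label{eq:Vbound}
\end{align}
Both follow from H\"older's inequality. In \eqref{eq:Abound} one places $Au$ and $\one{|x|\ge1}A\cdot Du$ in $\cB$, and $\one{|x|<1}A\cdot Du$ in $L^{2_*}$.

\subsection{Estimates for the forward propagator}\label{sub:prop}

In the rest of this section $z=1+i\epsilon$ with $0<\epsilon\le1$, and the constants in the statements do not depend on $\epsilon$. Write $x=(t,y)\in\R\times\R^d$ and $\xi=(\tau,\eta)$. For $|\eta|\le\frac12$ we factor
\[
|\xi|^2-z=(\tau-\phi(\eta))(\tau+\phi(\eta)),\qquad \phi(\eta)=\sqrt{z-|\eta|^2},
\]
with $\Re\phi\simeq1$ and $\Im\phi\simeq\epsilon$. Fix $\beta\in C_c^\infty(\{|\eta|<\frac12\})$ with $0\le\beta\le1$ and $\beta=1$ for $|\eta|\le\frac14$. Define
\[
S(t)=\one{t>0}\,\beta(D_y)e^{it\phi(D_y)},\qquad
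\nu(\eta)=\beta(\eta)\bigl(1,\eta/\phi(\eta)\bigr)\in\C^n.
\]

Choose a smooth concave function $\omega_0$ on $[0,\infty)$ which equals $\sqrt{1-\rho}$ for $\rho\le\frac14$ and is affine for $\rho\ge\frac12$, and put $\omega(\eta)=\omega_0(|\eta|^2)$. Since $\omega_0'\le-\frac12$, the Hessian of $\omega$ is $\le-I$ on all of $\R^d$. The derivatives of $\omega$ of order at least two are bounded. On the support of $\beta$, all derivatives of $\phi-\omega$ are $O(\epsilon)$ and $\Im(\phi-\omega)\simeq\epsilon$. Therefore
\begin{equation}\label{eq:betat}
\beta e^{it\phi}=\beta_t\,e^{it\omega},\qquad
\{\beta_t\}\text{ bounded in }C_c^\infty\text{ uniformly in }t>0\text{ and }\epsilon.
\end{equation}
In particular the operators $\beta_t(D_y)$ are uniformly bounded on every $L^p(\R^d)$. The Stein--Tomas theorem for the graph of $\omega$ then gives, for all $t_1\in\R$,
\begin{equation}\label{eq:ST}
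\|S(t)h\|_{L^{q_0}(\R^n)}\lesssim\|h\|_{L^2},\qquad
\Bigl\|\int S(t_1-t)F(t)\,dt\Bigr\|_{L^2(\R^d)}\lesssim\|F\|_{L^{p_0}(\R^n)}.
\end{equation}

Fix $k\ge0$, times $t_1<\dots<t_k$, and bounded functions $b_1,\dots,b_k:\R^d\to\C^n$. Set
\begin{equation}\label{eq:U}
U(t,t_0)=S(t-t_k)\,b_k\cdot\nu(D_y)\,S(t_k-t_{k-1})\cdots b_1\cdot\nu(D_y)\,S(t_1-t_0).
\end{equation}
For $k=0$ this means $S(t-t_0)$. The operator vanishes unless $t_0<t_1<\dots<t_k<t$. We write $\|b\|_\cF=(2\pi)^{-d}\|\widehat b\|_{L^1}$, so that $\|b\|_{L^\infty}\le\|b\|_\cF$.

\begin{lemma}\label{lem:disp}
There is $C=C(n)$ such that
\[
\|U(t,t_0)\|_{L^1\to L^\infty}\le C^{k+1}|t-t_0|^{-d/2}\prod_{i=1}^k\|b_i\|_\cF.
\]
\end{lemma}

\begin{proof}
By Fourier inversion we may take $b_i=c_ie^{iy\cdot\zeta_i}$ with unit vectors $c_i\in\C^n$. Put $\eta_0=0$, $\eta_i=\zeta_1+\dots+\zeta_i$ and $t_{k+1}=t$. Moving the exponentials to the left and using \eqref{eq:betat}, we see that $U(t,t_0)$ is $e^{iy\cdot\eta_k}$ times the Fourier multiplier with symbol $e^{i(t-t_0)\Phi(\eta)}a(\eta)$, where
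\[
\Phi(\eta)=\sum_{i=0}^k\frac{t_{i+1}-t_i}{t-t_0}\,\omega(\eta+\eta_i),\qquad
a(\eta)=\prod_{i=0}^k\beta_{t_{i+1}-t_i}(\eta+\eta_i)\prod_{i=1}^kc_i\cdot\nu(\eta+\eta_{i-1}).
\]
The times are ordered, so $\Phi$ is a convex combination of translates of $\omega$. Thus its Hessian is $\le-I$, and its derivatives of order at least two are bounded independently of all parameters. The amplitude is supported in $|\eta|\le\frac12$, and $\|a\|_{C^N}\le C_N^{k+1}$ for each $N$. Stationary phase gives the stated bound for the kernel.
\end{proof}

Let $\gamma=2s/d\in[0,\frac1n]$. For $\gamma=0$ put $[b]_0=\|b\|_{L^\infty}$. For $\gamma>0$ put
\[
[b]_\gamma=\inf\Bigl\{\sum_l\|b^{l}\|_{L^\infty}^{1-\gamma}\|b^{l}\|_\cF^\gamma:\ b=\sum_lb^{l}\Bigr\},
\]
where the infimum is over countable decompositions. This norm dominates the $L^\infty$ norm, is countably subadditive, and is invariant under dilations of $\R^d$.

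\begin{lemma}\label{lem:multi}
There is $C=C(n,s)$ such that
\begin{align}
\|U(\cdot,t_0)h\|_\cQ&\le C^{k+1}\prod_i[b_i]_\gamma\;\|h\|_{L^2}^{1-\gamma}\|h\|_{L^1}^\gamma
&&(k\ge0),\label{eq:multi1}\\
\Bigl\|\int U(\cdot,t_0)F(t_0)\,dt_0\Bigr\|_\cQ&\le C^{k+1}\prod_i[b_i]_\gamma\;\|F\|_\cP
&&(k\ge1).\label{eq:multi2}
\end{align}
\end{lemma}

\begin{proof}
By multilinearity it suffices to prove the estimates with $\|b_i\|_{L^\infty}^{1-\gamma}\|b_i\|_\cF^\gamma$ in place of $[b_i]_\gamma$. In both cases the function to be estimated has the form $v(t)=S(t-t_k)v_0$, with
\[
\|v_0\|_{L^2}\le N_0,\qquad \|v(t)\|_{L^\infty}\le N_1(t-t_k)^{-d/2}\quad(t>t_k).
\]
For \eqref{eq:multi1}, Lemma \ref{lem:disp} allows us to take
\[
N_0=C^{k+1}\prod_i\|b_i\|_{L^\infty}\|h\|_{L^2},\qquad
N_1=C^{k+1}\prod_i\|b_i\|_\cF\|h\|_{L^1}.
\]
For \eqref{eq:multi2} we also use \eqref{eq:ST}, and replace $\|h\|_{L^2}$, $\|h\|_{L^1}$ by $\|F\|_{L^{p_0}}$, $\|F\|_{L^1}$.

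The set $\{|v|>\alpha\}$ is contained in the slab $0<t-t_k<(N_1/\alpha)^{2/d}$. By Chebyshev's inequality on each slice, its measure is at most $\alpha^{-2}N_0^2(N_1/\alpha)^{2/d}$. Together with \eqref{eq:ST}, this gives
\begin{equation}\label{eq:two}
\|v\|_{L^{q_0}}\lesssim N_0,\qquad
\|v\|_{L^{2n/d,\infty}}\lesssim N_0^{1-\frac1n}N_1^{\frac1n}.
\end{equation}
Now observe that
\[
\tfrac1{q_s}=\tfrac{1-n\gamma}{q_0}+n\gamma\,\tfrac d{2n},\qquad
\tfrac1{p_s}=\tfrac{1-\gamma}{p_0}+\gamma.
\]
The first identity and \eqref{eq:two} give $\|v\|_\cQ\lesssim N_0^{1-\gamma}N_1^\gamma$, which is \eqref{eq:multi1}.

The first bound in \eqref{eq:two} is \eqref{eq:multi2} for $s=0$. The second, applied to functions with $|F|\le\one E$, is a restricted weak type estimate, and so gives \eqref{eq:multi2} for $s=s_n$. Real interpolation with parameter $n\gamma$, for fixed $b_i$, gives the remaining cases because $p_s\le q_s$.
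\end{proof}

\subsection{Bounds for the Dyson series}

Let $\cS F(t)=i\int S(t-t')F(t')\,dt'$. This is the Fourier multiplier on $\R^n$ with symbol $\beta(\eta)/(\tau-\phi(\eta))$. For fixed $\epsilon$ it maps $L^2(\R^n)$ continuously to $L^\infty_tL^2_y$. Suppose that $A:\R^n\to\C^n$ satisfies
\begin{equation}\label{eq:slice}
[A(t,\cdot)]_\gamma\le g(t)\quad\text{for a.e. }t,\qquad g\in L^1(\R).
\end{equation}
Then $(\cS A\cdot\nu(D_y))^k$ has norm at most $(C\|g\|_{L^1})^k/k!$ on $L^\infty_tL^2_y$. Hence, for $F\in L^2(\R^n)$, the equation
\begin{equation}\label{eq:volterra}
v=\cS\bigl(A\cdot\nu(D_y)v+F\bigr)
\end{equation}
has exactly one solution in $L^\infty_tL^2_y$, namely $v=\cG F=\sum_{k\ge0}(\cS A\cdot\nu(D_y))^k\cS F$.

\begin{proposition}\label{pro:dyson}
Assume \eqref{eq:slice}. Let $m=\infty$, or $s>0$ and $\frac ds<m<\infty$, and put $\frac1\ell=\frac12+\frac1m$. For $F\in L^2(\R^n)$ we have
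\begin{align}
\|(\cG-\cS)F\|_\cQ&\lesssim\|F\|_\cP,\label{eq:G1}\\
\|\cG F\|_\cQ&\lesssim r^{\frac12+s-\frac nm}\|F\|_{L^\ell}
\quad\text{if $F$ is supported in a ball of radius $r$},\label{eq:G2}\\
\|\cG F\|_\cQ&\lesssim\|\bra xF\|_{L^2}.\label{eq:G3}
\end{align}
The constants depend only on $n,s,m$ and an upper bound for $\|g\|_{L^1}$.
\end{proposition}

\begin{proof}
The $k$-th term of $\cG F$ is $i^{k+1}$ times the integral of $\int U(t,t_0)F(t_0)\,dt_0$ over $t_1<\dots<t_k$, with $b_i=A(t_i,\cdot)$ in \eqref{eq:U}. The integral of $\prod g(t_i)$ over this set is $\|g\|_{L^1}^k/k!$. Thus \eqref{eq:G1} follows from \eqref{eq:multi2} and Minkowski's inequality.

Let $F$ be supported in a ball of radius $r$. If $s>0$, decompose $h=F(t_0)$ by Lemma \ref{lem:level} with $(e_0,e_1,c)=(2,1,\ell)$, and apply \eqref{eq:multi1} to each piece. Since $d(\frac{1+\gamma}2-\frac1\ell)=s-\frac dm>0$, summing the series gives
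\[
\|\cG F\|_\cQ\lesssim r^{s-\frac dm}\int\|F(t_0)\|_{L^\ell(\R^d)}\,dt_0.
\]
For $s=0$ this follows directly from \eqref{eq:multi1}. H\"older's inequality in $t_0$ contributes $r^{\frac12-\frac1m}$ and proves \eqref{eq:G2}. Finally, \eqref{eq:G3} follows by summing \eqref{eq:G2} with $m=\infty$ over the unit ball and the shells $C_j$, $j\ge0$, since $\frac12+s<1$.
\end{proof}

\section{Estimates for the perturbed resolvent}\label{sec:pert}

For $\lambda>0$, let $H^\lambda$ be the operator \eqref{eq:H} with potentials
\[
A^\lambda(x)=\lambda^{-1}A(x/\lambda),\qquad V^\lambda(x)=\lambda^{-2}V(x/\lambda).
\]
In Lebesgue or Lorentz norms we have
\begin{equation}\label{eq:scaling}
\|(H-\lambda^2z)^{-1}\|_{L^p\to L^q}=\lambda^{2\theta(p,q)}\|(H^\lambda-z)^{-1}\|_{L^p\to L^q}.
\end{equation}
The quantities in Definition \ref{def:class} are invariant under rotations and dyadic rescalings. Under a general rescaling they change by a factor bounded independently of $\lambda$.

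We first prove that \eqref{eq:XY0} holds for $H^\lambda$, uniformly in $\lambda$. High frequencies are treated by the Carleman method, which is known to apply to bounded magnetic potentials with power decay (see \cite{LSV} and the references there). We need a version whose constant depends only on the $\cA^0$ norm.

\begin{lemma}\label{lem:high}
For every $M\ge1$ there exist $J\ge1$ and $C$ with the following property. If $A$ is real, $\|A\|_{\cA^0}\le M$, and $A=0$ for $|x|<2^J$, then
\[
\|(H_A-z)^{-1}f\|_Y\le C\|f\|_X,\qquad z=1+i\epsilon,\quad0<|\epsilon|\le1.
\]
\end{lemma}

\begin{proof}
We may assume $A\ne0$. Let $c_j=2^j\|A\|_{L^\infty(C_j)}$. For $r=|x|$ and a parameter $K\ge1$, set
\[
b(r)=5\sum_{j\ge J}\frac{2^jc_j}{4^j+r^2},\qquad
\psi(r)=K\int_0^rb,\qquad \rho_\pm=b^{\pm1/2}e^\psi.
\]
The function $b$ is decreasing, and
\[
|A|\le b\le5M2^{-J},\qquad |b'|\le2^{-J}b,\qquad rb\le4M,\qquad \int_0^\infty b\le8M.
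\]
Given $K$, we take $J$ so large that $b\le1/K$, $|\partial\log\rho_\pm|\le\frac12$ and $K|b'|+K^2b^2\le b/(4M)$. In this proof $\|\cdot\|$ is the $L^2$ norm, $C$ depends only on $n$, and $C_K$ depends on $n,K,M$.

Put $\Theta(v)=\|\rho_+v\|+\|\rho_+\partial v\|$. We can write $W_Av=h_0+D\cdot h_1$ with $|h_0|+|h_1|\le2b(|v|+|\partial v|)$. Since $\sum_j2^jb(2^j)\le CM$, we get
\begin{equation}\label{eq:Theta}
\Theta(v)\le C_K\|v\|_Y,\qquad \|W_Av\|_X\le C_K\Theta(v).
\end{equation}
We also use the following elementary bound. If $|\partial\log\rho|\le\frac12$ and $v\in H^1$ solves $(1-\Delta)v=h_0+D\cdot h_1$, then
\begin{equation}\label{eq:ellw}
\|\rho v\|+\|\rho\,\partial v\|\le C(\|\rho h_0\|+\|\rho h_1\|).
\end{equation}
To see this, test the equation with $\min(\rho,N)^2v$ and let $N\to\infty$.

Let $u=(H_A-z)^{-1}f\in H^1$, $u_0=R_0(z)f$ and $u_1=u-u_0$. Put $v=(1-\Delta)^{-1}u_1$ and $G=(1-\Delta)^{-1}W_Au$. Then
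\begin{equation}\label{eq:vG}
(-\Delta-z)v=-G,\qquad u_1=(1+z)v-G.
\end{equation}
By \eqref{eq:ellw}, $\|\rho_-G\|+\|\rho_-\partial G\|\le C\Theta(u)$. Since $\rho_+=b\rho_-$, it follows that $\Theta(G)\le CK^{-1}\Theta(u)$. Lemma \ref{lem:carl} gives
\[
\|\rho_+v\|\le C(M/K)^{1/2}\Theta(u)+C_K|\epsilon|^{1/2}\|u_1\|.
\]
By \eqref{eq:vG}, $\|\rho_+u_1\|$ obeys a bound of the same form. So does $\Theta(v)$, by \eqref{eq:ellw}, and hence so does $\Theta(u_1)$, by \eqref{eq:vG} again. Fix $K$, depending on $n$ and $M$, such that the coefficient of $\Theta(u)$ in this last bound is at most $\frac12$. We obtain
\[
\Theta(u)\le2\Theta(u_0)+C_K|\epsilon|^{1/2}(\|u\|+\|u_0\|).
\]
By selfadjointness, $|\epsilon|\|u\|^2\le|\bra{f,u}|\le C\|f\|_X\|u\|_Y$, and likewise for $u_0$. Using \eqref{eq:XY0} and \eqref{eq:Theta}, we conclude that
\[
\|u\|_Y\le C(\|f\|_X+\|W_Au\|_X)\le C_K\bigl(\|f\|_X+\|f\|_X^{1/2}\|u\|_Y^{1/2}\bigr).
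\]
Since $\|u\|_Y<\infty$, the lemma follows.
\end{proof}

For intermediate frequencies we quote two results, in the special case $A\in\cA^0$, $V\in L^{n/2}$.
\begin{enumerate}[label=(\alph*)]
\item $H$ has no positive eigenvalues. This is the theorem of Koch and Tataru in its version with gradient potentials \cite[last section]{KT}. It applies because $|A|^2+V\in L^{n/2}$, $A\in L^n$, and $|x||A(x)|\to0$ at infinity.
\item If $I\subset(0,\infty)$ is compact and contains no eigenvalue of $H$, then $R(E+i\epsilon):\widetilde X\to\widetilde X^*$ is bounded uniformly for $E\in I$, $0<|\epsilon|\le1$. This is \cite[Theorem 1.3(d)]{IS}. The perturbation $W_A+V$ is admissible by \cite[Proposition 1.4]{IS}, because $|A|^2+V\in L^{n/2}$, $A\in L^n$, and $\sum_{j\ge0}2^j\sup_{x\in C_j}\|A\|_{L^n(B(x,1/2))}<\infty$.
\end{enumerate}

\begin{proposition}\label{pro:lap}
Assume \textbf{\textup{(A$_0$)}}. Then, uniformly in $\lambda>0$,
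\begin{equation}\label{eq:lap}
\|(H^\lambda-z)^{-1}f\|_Y\lesssim\|f\|_X,\qquad z=1+i\epsilon,\quad0<|\epsilon|\le1.
\end{equation}
Moreover
\begin{equation}\label{eq:sob}
\|R(z)\|_{L^{2_*}\to L^{2^*}}\lesssim1,\qquad z\in\C\setminus[0,\infty).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Large $\lambda$.} Let $M=1+\sup_\lambda\|A^\lambda\|_{\cA^0}$ and take $J$ from Lemma \ref{lem:high}. Split $A^\lambda=A'+A''$ with $A'=\one{|x|<2^J}A^\lambda$. Then $H^\lambda=H_{A''}+W_{A'}+V^\lambda$. As $\lambda\to\infty$ we have $\|A'\|_{\cA^0}\to0$. We also have $V^\lambda\to0$ in $L^{n/2}+L^{(n+1)/2}$: this is clear for $V\in C_c^\infty$, and follows in general by density. By \eqref{eq:Abound} and \eqref{eq:Vbound}, the term $W_{A'}+V^\lambda$ can be absorbed in the estimate of Lemma \ref{lem:high}.

\emph{Intermediate $\lambda$.} On compact subsets of $(0,\infty)$, \eqref{eq:lap} follows from (a) and (b). When $\lambda^2|\epsilon|>1$ we use instead the trivial bound from $H^{-1}$ to $H^1$.

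\emph{Small $\lambda$.} Suppose that \eqref{eq:lap} fails. Then there are $\lambda_k\to0$, $z_k=1+i\epsilon_k$ and $u_k\in H^1$ with $\|u_k\|_Y=1$ and $f_k=(H^{\lambda_k}-z_k)u_k\to0$ in $X$. The functions $v_k(x)=\lambda_k^{(n-2)/2}u_k(\lambda_kx)$ satisfy
\[
\|v_k\|_{L^{2^*}}+\|\partial v_k\|_{L^2(|x|<1/\lambda_k)}\le1.
\]
Along a subsequence they converge, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$, to some $v\in\dot H^1$. For $\chi\in C_c^\infty$, the functions $\lambda_k^{-(n-2)/2}\chi(x/\lambda_k)$ are bounded in $H^1$. Testing $f_k$ against them gives $\bra{(H-\lambda_k^2z_k)v_k,\chi}\to0$. Thus $Hv=0$, and so $v=0$.

Let $U=|A|^2+V$ and $\delta>0$. Choose $\rho$ with $\|\one{|x|\ge\rho}A\|_{\cA^0}\le\delta$. Then choose $A_0\in C_c^\infty(\{|x|<\rho\})$ and $U_0\in C_c^\infty$ with
\[
\|A-A_0\|_{L^n(|x|<\rho)}+\|U-U_0\|_{L^{n/2}}\le\delta.
\]
Write $A_0\cdot D+D\cdot A_0=2D\cdot A_0+i\operatorname{div}A_0$. When $\lambda_k\rho\le1$, estimates \eqref{eq:Abound}, \eqref{eq:Vbound} and scaling give
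\[
\|(H^{\lambda_k}+\Delta)u_k\|_X\lesssim
\delta+\|A_0v_k\|_{L^2}+\|(|\operatorname{div}A_0|+|U_0|)v_k\|_{L^{2_*}}.
\]
The last two terms tend to zero. By \eqref{eq:XY0} we get $1=\|u_k\|_Y\lesssim\delta+o(1)$, a contradiction for small $\delta$.

\emph{Proof of \eqref{eq:sob}.} For $|\arg z|\le\frac\pi4$, use \eqref{eq:lap} and \eqref{eq:scaling}. For the other values of $z$ we have $|\bra{(H-z)u,u}|\gtrsim\bra{Hu,u}$. By Sobolev's inequality it is then enough to show that $\bra{Hu,u}\gtrsim\|\partial u\|_{L^2}^2$. If this fails, there are $u_k$ with $\|\partial u_k\|_{L^2}=1$ and $\bra{Hu_k,u_k}\to0$. Since the form is nonnegative, every weak limit in $\dot H^1$ solves $Hv=0$, so $u_k\rightharpoonup0$. Multiplication by an $L^n$ function is compact from $\dot H^1$ to $L^2$. Hence $\bra{Hu_k,u_k}\to1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{the:main}}\label{sub:main}

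In the first two steps we take $V=0$. Recall that $H_A$ satisfies \textbf{(A$_0$)}.

\medskip\noindent\emph{Step 1: the vertex.}
We claim that, uniformly for $\lambda>0$ and $z=1+i\epsilon$ with $0<|\epsilon|\le1$,
\begin{equation}\label{eq:vertex}
\|(H_{A^\lambda}-z)^{-1}f\|_\cQ\lesssim\|f\|_\cP+\|f\|_{L^{p_0}},
\qquad f\in L^2\cap\cP\cap L^{p_0}.
\end{equation}
Only the constant in \eqref{eq:lap} and the norms in Definition \ref{def:class} will enter, so we write $A$ for $A^\lambda$. Complex conjugation changes $(A,z)$ into $(-A,\bar z)$, so we may assume $\epsilon>0$. Let $u=(H_A-z)^{-1}f\in H^1$ and $f_0=(-\Delta-z)u=f-W_Au$. By \eqref{eq:lap}, \eqref{eq:Abound} and \eqref{eq:Vbound},
\begin{equation}\label{eq:apriori}
\|u\|_Y+\|f_0\|_{H^{-1}}\lesssim\|f\|_{L^{p_0}}.
\end{equation}

Take finitely many cutoffs $\chi_i\in C_c^\infty$, each supported in a ball of radius $\frac14$ centered on the unit sphere, whose sum equals $1$ near the sphere. By ellipticity,
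\[
\Bigl\|\bigl(1-\textstyle\sum_i\chi_i(D)\bigr)u\Bigr\|_{H^1}\lesssim\|f_0\|_{H^{-1}},
\]
and $H^1\subset\cQ$. It remains to estimate $v=\chi(D)u$ for one of the cutoffs. After a rotation, $\chi$ is supported in $|\xi-e_1|\le\frac14$. In the notation of Section \ref{sub:prop}, define
\[
\kappa(\xi)=\frac{\chi(\xi)}{\tau+\phi(\eta)},\qquad
\kappa_1(\xi)=\frac{\chi(\xi)}{(\tau+\phi(\eta))^2}\Bigl(1,-\frac\eta{\phi(\eta)}\Bigr).
\]
These symbols are bounded in $C_c^\infty$ uniformly in $\epsilon$. A direct computation gives
\begin{equation}\label{eq:symb}
\cS\kappa(D)=\chi(D)R_0(z),\qquad
2\xi\,\kappa(\xi)=\nu(\eta)\chi(\xi)+(|\xi|^2-z)\kappa_1(\xi).
\end{equation}

Let $A^{(j)}=\varphi(2^{-j}\cdot)A$, $A^+=\sum_{j\ge1}A^{(j)}$ and $A^-=A-A^+$. Then $A^-$ is supported in $|x|\le2$, and $\bra xA^+$ is bounded. By \eqref{eq:symb}, $v=\cS\kappa(D)(f-W_Au)$. We commute $A^+$ to the left of the multipliers and use the second identity in \eqref{eq:symb}. The result is
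\[
v=\cS\bigl(A^+\cdot\nu(D_y)v+\kappa(D)f+F_1+F_2\bigr),
\]
where
\begin{align*}
F_1&=\sum_{l=1}^n\bigl([\kappa(D),A^+_l]D_lu+[D_l\kappa(D),A^+_l]u\bigr),\\
F_2&=A^+\cdot\kappa_1(D)f_0+\kappa(D)\bigl(A^-\cdot D+D\cdot A^--|A|^2\bigr)u.
\end{align*}
By Lemma \ref{lem:slice}, $A^+$ satisfies \eqref{eq:slice}. Let $\cG$ be the corresponding Dyson series. Since $v\in H^1\subset L^\infty_tL^2_y$, uniqueness for \eqref{eq:volterra} gives
\[
v=\chi(D)R_0(z)f+(\cG-\cS)\kappa(D)f+\cG F_1+\cG F_2.
\]
The first two terms are $O(\|f\|_\cP)$ in $\cQ$, by the free estimate and \eqref{eq:G1}.

Consider $F_2$. The functions $A^-\cdot Du$, $A^-u$ and $\one{|x|<1}|A|^2u$ are supported in $|x|\le2$ and are $O(\|u\|_Y)$ in $L^1$. For $|x|\ge1$ we have $\bra x|A|^2|u|\lesssim\bra x^{-1}|u|$, which is $O(\|u\|_Y)$ in $L^2$. The multipliers have Schwartz kernels, so \eqref{eq:G3} yields
\[
\|\cG F_2\|_\cQ\lesssim\|\bra xF_2\|_{L^2}\lesssim\|f_0\|_{H^{-1}}+\|u\|_Y.
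\]

The term $F_1$ is a finite sum of expressions
\[
\sum_{j\ge1}\int K(h)F_{j,h}\,dh,\qquad
F_{j,h}(x)=\bigl(A^{(j)}_l(x-h)-A^{(j)}_l(x)\bigr)\tilde u(x-h),
\]
which converge in $L^2$. Here $K$ is a Schwartz function, with bounds uniform in $\epsilon$, and $\tilde u$ is $u$ or $D_lu$. Let $\alpha_j=\|a_j\|_{B^s_{m,1}}$; if $s=0$, let $m=\infty$ and $\alpha_j=\|a_j\|_{L^\infty}$. With $r=2^j$, scaling gives
\[
\|A^{(j)}(\cdot-h)-A^{(j)}\|_{L^m}\lesssim\alpha_j\,r^{-1+\frac nm-s}|h|^s.
\]
The function $F_{j,h}$ is supported in the two balls of radius $2r$ centered at $0$ and at $h$. On these balls the $L^2$ norm of $\tilde u(\cdot-h)$ is $O(r^{1/2}\bra h^{1/2}\|u\|_Y)$. By H\"older's inequality and \eqref{eq:G2},
\[
\|\cG F_{j,h}\|_\cQ\lesssim
r^{\frac12+s-\frac nm}\cdot\alpha_jr^{-1+\frac nm-s}|h|^s\cdot r^{\frac12}\bra h^{\frac12}\|u\|_Y
\le\alpha_j\bra h\|u\|_Y.
\]
Summing in $j$ and integrating in $h$, we get $\|\cG F_1\|_\cQ\lesssim\|u\|_Y$. In view of \eqref{eq:apriori}, this proves \eqref{eq:vertex}.

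\medskip\noindent\emph{Step 2: all exponents and all $z$.}
Let $q=q_s$ and $\frac2{n+1}\le\frac1p-\frac1q\le\frac2n$. Let $\mathcal L$ be $L^p$ if $s<s_n$ and $L^{p,1}$ if $s=s_n$. Put $T=(H_{A^\lambda}+1)^{-1}$. The diamagnetic inequality \cite{Sim} states that $|Tf|\le(1-\Delta)^{-1}|f|$. Since $p\le p_s\le p_0$ and $\frac1p-\frac12\le\frac3{2n}<\frac2n$, it follows that
\[
T:\mathcal L\to\cQ\cap\cP\cap L^{p_0}\cap L^2,\qquad T:L^2\to\cQ,
\]
uniformly in $\lambda$. For $R=(H_{A^\lambda}-z)^{-1}$ we have
\[
R=T+(z+1)RT=T+(z+1)T^2+(z+1)^2TRT.
\]
If $z=1+i\epsilon$ with $0<|\epsilon|\le1$, we use the first identity and \eqref{eq:vertex}. If $|z|=1$ and $|\arg z|\ge\frac\pi4$, we use the second identity and the $L^2$ bound for $R$. In both cases $R:\mathcal L\to\cQ$ is uniformly bounded.

By \eqref{eq:scaling}, this proves the theorem for $H_A$ on the side $q=q_s$, for all $z$. Duality gives the side $p=q_s'$. Every point of $\Delta(n,s)$ lies on a segment parallel to the diagonal which joins these two sides. We conclude by the Riesz--Thorin theorem if $s<s_n$, and by real interpolation if $s=s_n$. In the latter case we also obtain the bound from $L^{p,\infty}$ to $L^{q,\infty}$ on $\Delta(n)$.

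\medskip\noindent\emph{Step 3: the electric potential.}
Write $R_A=(H_A-z)^{-1}$. Let $(\frac1p,\frac1q)\in\Delta(n,s)$ and $\frac1{\tilde p}=\frac1q+\frac2n$. Then $(\frac1{\tilde p},\frac1q)\in\Delta(n,s)$, so $R_A:L^{\tilde p}\to L^q$ is bounded uniformly in $z$. Split $V=V_0+V_1$ with $V_0\in C_c^\infty$ real. We take $V_1$ so small in $L^{n/2}$ that $H_A+V_1\ge0$ and that $R_AV_1$ has norm at most $\frac12$ on $L^q$ and on $L^{2^*}$, for all $z$. The bound on $L^{2^*}$ justifies the expansion
\[
R_1:=(H_A+V_1-z)^{-1}=\sum_{k\ge0}(-R_AV_1)^kR_A,
\]
and the bound on $L^q$ gives
\[
\|R_1\|_{L^p\to L^q}\lesssim|z|^{\theta(p,q)},\qquad \|R_1\|_{L^{\tilde p}\to L^q}\lesssim1.
\]
Now
\[
R(z)=R_1-R_1\bigl(V_0-V_0R(z)V_0\bigr)R_1.
\]
Since $\tilde p<2<q$ and $V_0\in C_c^\infty$, estimate \eqref{eq:sob} shows that the operator in parentheses is uniformly bounded from $L^q$ to $L^{\tilde p}$. This proves \eqref{eq:main}.

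For \eqref{eq:weak} it suffices, by duality, to consider $\Gamma$. If $\frac1p-\frac1q<\frac2n$, then $(\frac1{\tilde p},\frac1q)\in\Delta(n)$. We repeat the argument with $L^{p,1},L^{q,\infty},L^{\tilde p,\infty}$ in place of $L^p,L^q,L^{\tilde p}$. At the remaining endpoint $\tilde p=p$. There we use $L^{p,1},L^{q,\infty},L^{p,1}$, and take $V_1$ small in $L^{n/2,1}$. \qed

\subsection{Proof of Corollary \ref{cor:H}}

We check that \textbf{(H)} implies \textbf{(A$_{s_n}$)} and $V\in L^{n/2,1}$. The potentials are real, so \eqref{eq:DYass} bounds $V$ and $\partial\cdot A$ separately. Hence $\|\one{C_j}V\|_{L^{n/2,1}}\lesssim\bra j^{-\mu}$, which is summable.

Let $G=w|x|A$. Then $a_j=\psi_jG(2^j\cdot)$, where $\psi_j=\varphi/(|x|w(2^jx))$ is $O(\bra j^{-\mu})$ in $C^1$. The norm of $L^\infty\cap\dot H^{1/2}_{2n}$ is dilation invariant, and $\omega_{2n}(G,\rho)\lesssim\rho^{1/2}\|G\|_{\dot H^{1/2}_{2n}}$. Therefore
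\[
\|a_j\|_{L^\infty}\lesssim\bra j^{-\mu},\qquad
\omega_{2n}(a_j,\rho)\lesssim\bra j^{-\mu}\rho^{1/2}\quad(\rho\le1).
\]
Take $m=2n+1>d/s_n$. H\"older's inequality gives $\omega_m(a_j,\rho)\lesssim\bra j^{-\mu}\rho^{\frac n{2n+1}}$. Since $\frac n{2n+1}>s_n$, we obtain $A\in\cA^{s_n}$.

It remains to compare the two notions of resonance. Put
\[
N_\alpha(v)=\||x|^{\alpha-2}v\|_{L^2}+\||x|^{\alpha-1}\partial v\|_{L^2}.
\]
Assumption \textbf{(H)} excludes nonzero solutions $v\in H^2_{loc}(\R^n\setminus0)\cap H^1_{loc}$ of $Hv=0$ such that $N_\alpha(v)<\infty$ for all $\alpha<\frac n2$ close to $\frac n2$. Let $v\in\dot H^1$ solve $Hv=0$. Then
\[
|\Delta v|\lesssim\bra x^{-\delta}\bigl(|x|^{-1}|\partial v|+|x|^{-2}|v|\bigr),
\]
so $v\in H^2_{loc}(\R^n\setminus0)$. By Hardy's inequality $N_1(v)<\infty$. The Stein--Weiss inequality for Riesz potentials gives
\[
N_{\alpha'}(v)\lesssim\||x|^{\alpha'}\Delta v\|_{L^2}\lesssim N_\alpha(v),
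\qquad 1\le\alpha\le\alpha'\le\alpha+\delta,\quad\alpha'<\tfrac n2.
\]
By iteration, $N_\alpha(v)<\infty$ for all $\alpha\in[1,\frac n2)$. Hence $v=0$. \qed

\subsection{Proof of Theorem \ref{the:sharp}}

Let $r$ be large and $z=1+ir^{-2}$.

\medskip\noindent\emph{Step 1: a beam, a spherical wave and a lens.}
Fix $\Psi\in C_c^\infty(\R^n)$ equal to $1$ for $|x|\le2$, and set
\[
u_r(t,y)=e^{it}\Psi(t/r^2,y/r),\qquad f_r=(-\Delta-z)u_r.
\]
Then $u_r=R_0(z)f_r$, and $u_r=e^{ix_1}$ for $|x|\le2r$. Both functions are supported in a tube of length $O(r^2)$ and width $O(r)$, and $f_r=O(r^{-2})$. Consequently
\begin{equation}\label{eq:beam}
\|f_r\|_{L^{p,1}}\lesssim r^{\frac{n+1}p-2},\qquad \|u_r\|_Y\lesssim r^{d/2}.
\end{equation}

Fix a radial $g\in C_c^\infty(\{|x|<1\})$ with $g\ge0$, $g\ne0$. By the mean value property, $R_0(z)g$ equals $\widehat g(\sqrt z\,e_1)$ times the free resolvent kernel for $|x|>1$. Moreover $\widehat g(e_1)=\int g\cos x_1\,dx>0$. The asymptotics of the Hankel function give, with a constant $c_0\ne0$,
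\begin{equation}\label{eq:wave}
R_0(z)g(x)=c_0|x|^{-d/2}e^{i|x|}\bigl(1+O(r^{-1})\bigr),\qquad |x|\simeq r.
\end{equation}

Finally, fix $\psi\in C_c^\infty(\{|x-e_2|<\frac14\})$ with $\psi\ge0$, $\psi\ne0$. Put $\Phi(x)=x_1+|x|$ and
\[
L_r=(\partial_2G_r,-\partial_1G_r,0,\dots,0),\qquad G_r(x)=r^{-1}\psi(x/r)\cos\Phi(x).
\]
This field is real, divergence free and supported where $|x|\simeq r$. It satisfies $|\partial^\alpha L_r|\le C_\alpha r^{-1}$, so that $\|L_r\|_{\cA^0}\lesssim1$. On its support $Du_r=e^{ix_1}e_1$. Since $\overline{R_0(\bar z)g}=R_0(z)g$, formula \eqref{eq:wave} and a change of variables give
\[
\bra{L_r\cdot Du_r,R_0(\bar z)g}
=-c_0r^{d/2}\int\psi(x)\frac{x_2}{|x|^{1+d/2}}\,e^{ir\Phi}\sin(r\Phi)\,dx+O(r^{d/2-1}).
\]
We have $e^{ir\Phi}\sin(r\Phi)=\frac i2(1-e^{2ir\Phi})$, and $\partial_2\Phi=x_2/|x|>0$ on the support of $\psi$. The oscillating part of the integral therefore tends to zero, and for large $r$
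\begin{equation}\label{eq:born}
|\bra{L_r\cdot Du_r,R_0(\bar z)g}|\gtrsim r^{d/2}.
\end{equation}

\medskip\noindent\emph{Step 2: the effect of one lens.}
Define $I_r(A)=\bra{(H_A-z)^{-1}f_r,g}$. For real $A,A'\in\cA^0$,
\begin{equation}\label{eq:diff}
I_r(A')-I_r(A)=-\bra{(W_{A'}-W_A)(H_A-z)^{-1}f_r,(H_{A'}-\bar z)^{-1}g}.
\end{equation}
Suppose that $A$ and $A'$ are $O(\delta_0)$ in $\cA^0$, with $\delta_0$ small. By \eqref{eq:XY0}--\eqref{eq:Vbound} and \eqref{eq:beam},
\[
\|(H_A-z)^{-1}f_r-u_r\|_Y\lesssim\delta_0r^{d/2},\qquad
\|(H_{A'}-\bar z)^{-1}g-R_0(\bar z)g\|_Y\lesssim\delta_0,
\]
and $\|R_0(\bar z)g\|_Y\lesssim1$. Hence
\begin{equation}\label{eq:upper}
|I_r(A')-I_r(A)|\le C\|A'-A\|_{\cA^0}\,r^{d/2}.
\end{equation}
Now take $A'=A+\alpha L_r$ with $0<\alpha\le\delta_0$. Then
\[
W_{A'}-W_A=-2\alpha L_r\cdot D+\alpha L_r\cdot(2A+\alpha L_r),
\]
so the right side of \eqref{eq:diff} equals $2\alpha\bra{L_r\cdot Du_r,R_0(\bar z)g}+O(\delta_0\alpha r^{d/2})$. By \eqref{eq:born}, we can fix $\delta_0,c>0$ such that, for all large $r$,
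\begin{equation}\label{eq:lower}
|I_r(A+\alpha L_r)-I_r(A)|\ge4c\,\alpha r^{d/2}
\qquad\text{if }\|A\|_{\cA^0}\le\delta_0,\ 0<\alpha\le\delta_0.
\end{equation}

\medskip\noindent\emph{Step 3: infinitely many lenses.}
For $k\ge1$ let $r_k=\Lambda^k$ and $\alpha_k=\delta r_k^{-s}$, with $\Lambda$ large and $\delta$ small. Put $\lambda_k=1$ in case (i) and $\lambda_k=r_k$ in case (ii). We take
\[
A(x)=\sum_{k\ge1}\varepsilon_k\alpha_k\,\lambda_kL_{r_k}(\lambda_kx),\qquad \varepsilon_k\in\{0,1\}.
\]
For small $\delta$, all rescalings of $A$ and of its partial sums $A_{\le k}$ have $\cA^0$ norm at most $\delta_0$. Given $\varepsilon_1,\dots,\varepsilon_{k-1}$, inequality \eqref{eq:lower} allows us to choose $\varepsilon_k$ such that
\[
|I_{r_k}((A_{\le k})^{\lambda_k})|\ge2c\,\alpha_kr_k^{d/2}.
\]
By \eqref{eq:upper}, the later terms change this quantity by $O(\Lambda^{-s}\alpha_kr_k^{d/2})$. Thus $|I_{r_k}(A^{\lambda_k})|\ge c\,\alpha_kr_k^{d/2}$ if $\Lambda$ is large. Since $g$ is fixed and $\frac d2+2-\frac{n+1}p=\sigma(p)$, estimate \eqref{eq:beam} gives
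\[
\|(H_{A^{\lambda_k}}-1-ir_k^{-2})^{-1}\|_{L^{p,1}\to L^{q,\infty}}\gtrsim r_k^{\sigma(p)-s}.
\]
By \eqref{eq:scaling}, this is the lower bound in (i) and in (ii).

In case (i) the lenses have disjoint supports, so $|\partial^\alpha A|\le C_\alpha\bra x^{-1-s}$. It follows that $\|a_j\|_{B^{s'}_{\infty,1}}\lesssim2^{j(s'-s)}$ for $j\ge0$, while $a_j=0$ for $j<0$. In case (ii), $A$ is supported in $|x-e_2|\le\frac14$, and
\[
|A(x)-A(x')|\lesssim\sum_kr_k^{-s}\min(1,r_k|x-x'|)\lesssim|x-x'|^s.
\]
In both cases $A\in\cA^{s'}$ for all $s'<s$.

For the last assertion of the theorem, let $(\frac1p,\frac1q)\in\Delta(n)\setminus\Delta(n,s)$. By duality we may assume $\sigma(p)>s$. We then apply (i) with $s$ replaced by a number in $(s,\sigma(p))$. Outside $\Delta(n)$, the estimate already fails for the Laplacian. \qed

\section{Restriction type estimates}\label{sec:restr}

Let $E_H$ be the spectral resolution of $H$. In \cite{DY} its density is estimated for $\frac{2n}{n+3}\le p\le p_0$, under stronger hypotheses and with an unspecified dependence on the energy. We obtain the power dictated by scaling.

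\begin{theorem}
Assume \textbf{\textup{(A$_0$)}} and let $1<p\le\frac{2(n+1)}{n+3}$. For $f\in L^2\cap L^p$, the measure $d\bra{E_H(\lambda)f,f}$ is absolutely continuous, and
\[
\frac d{d\lambda}\bra{E_H(\lambda)f,f}\lesssim\lambda^{\theta(p,p')}\|f\|_{L^p}^2
\qquad\text{for a.e. }\lambda>0.
\]
\end{theorem}

\begin{proof}
Zero is not an eigenvalue, so the case $p=p_0$ follows from Stone's formula and Theorem \ref{the:main}. To lower $p$, we first show that for $\Lambda>0$
\begin{equation}\label{eq:neg}
\|R(-\Lambda)\|_{L^a\to L^b}\lesssim\Lambda^{\theta(a,b)},\qquad
q_0\le a\le b<\infty,\quad\tfrac1a-\tfrac1b\le\tfrac2n.
\end{equation}
For $H_A$, the diamagnetic inequality gives this bound whenever $1<a\le b<\infty$ and $\frac1a-\frac1b\le\frac2n$. Split $V=V_0+V_1$ and define $R_1$ as in Step 3 of Section \ref{sub:main}, with $z=-\Lambda$. Since $\frac1{q_0}+\frac2n<1$, we can take $V_1$ so small that the Neumann series converges on $L^c$ for any given finite set of exponents $c\in[q_0,\infty)$. Then $R_1$ satisfies \eqref{eq:neg}. For these exponents, $R_1V_0$ maps $L^{\tilde c}(\operatorname{supp}V_0)$ to $L^c$, uniformly in $\Lambda$, whenever $\frac1{\tilde c}\le\frac1c+\frac2n$.

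It follows that $R_1V_0$ is uniformly bounded on $L^b$, and that $(R_1V_0)^N$ is uniformly bounded from $L^2(\operatorname{supp}V_0)$ to $L^b$ for some $N$. Now \eqref{eq:neg} is a consequence of \eqref{eq:sob} and the identity
\[
R(-\Lambda)=\sum_{k=0}^N(-R_1V_0)^kR_1-(-R_1V_0)^NR(-\Lambda)V_0R_1.
\]

Iterating \eqref{eq:neg} and using duality, we find $k$ such that
\[
\|R(-\Lambda)^kf\|_{L^{p_0}}\lesssim\Lambda^{\frac n2(\frac1p-\frac1{p_0})-k}\|f\|_{L^p}.
\]
The spectral measure of $f$ is $(\lambda+\Lambda)^{2k}$ times that of $R(-\Lambda)^kf$. We conclude by applying the case $p=p_0$ to the latter function on the interval $\Lambda\le\lambda\le2\Lambda$.
\end{proof}

\section{Appendix}

It remains to prove the auxiliary results used above. We begin with a decomposition into level sets.

\begin{lemma}\label{lem:level}
Let $1\le e_0,e_1\le\infty$, $0<\gamma<1$, $\frac1e=\frac{1-\gamma}{e_0}+\frac\gamma{e_1}$, and $e<c\le\infty$. If $h\in L^c$ vanishes outside a set of measure $\Omega$, then $h=\sum_{l\ge0}h_l$ with disjointly supported $h_l$ and
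\[
\sum_l\|h_l\|_{L^{e_0}}^{1-\gamma}\|h_l\|_{L^{e_1}}^\gamma\lesssim\Omega^{\frac1e-\frac1c}\|h\|_{L^c}.
\]
\end{lemma}

\begin{proof}
Put $\alpha_l=(2^{-l}\Omega)^{-1/c}\|h\|_{L^c}$. Let $h_0=h\one{|h|\le\alpha_0}$, and $h_l=h\one{\alpha_{l-1}<|h|\le\alpha_l}$ for $l\ge1$. By Chebyshev's inequality, $h_l$ vanishes outside a set of measure $2^{1-l}\Omega$. Hence the $l$-th term of the sum is $O\bigl((2^{-l}\Omega)^{\frac1e-\frac1c}\|h\|_{L^c}\bigr)$.
\end{proof}

The next lemma passes from Besov regularity in $\R^n$ to the norm $[\,\cdot\,]_\gamma$ on slices.

\begin{lemma}\label{lem:slice}
Let $A\in\cA^s$, $0\le s\le s_n$, and $\gamma=2s/d$. Then $A^+=\sum_{j\ge1}\varphi(2^{-j}\cdot)A$ satisfies \eqref{eq:slice}, and $\|g\|_{L^1}$ is bounded by a constant times the norms in Definition \ref{def:class}.
\end{lemma}

\begin{proof}
We have $A^+=\sum_{j\ge1}2^{-j}a_j(2^{-j}\cdot)$. If $[a_j(t,\cdot)]_\gamma\le g_j(t)$, then by dilation invariance we may take $g(t)=\sum_j2^{-j}g_j(2^{-j}t)$. It is thus enough to treat one function $a=a_j$, supported in $|x|\le2$. The case $s=0$ is obvious, so let $s>0$.

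Take $\rho\in C_c^\infty(\R^d)$ supported in the unit ball with $\int\rho=1$, and put $\rho_k=2^{kd}\rho(2^k\cdot)$. All convolutions are in $y$. By Young's inequality and Plancherel's theorem,
\[
\|\rho_k*h\|_{L^\infty}\lesssim\|h\|_{L^\infty},\qquad
\|\rho_k*h\|_\cF\lesssim2^{kd/2}\|h\|_{L^2}.
\]
Since $\frac\gamma2=\frac sd>\frac1m$, Lemma \ref{lem:level} applies with $(e_0,e_1,c)=(\infty,2,m)$. It gives
\[
[\rho_k*h]_\gamma\lesssim2^{ks}\|h\|_{L^m}\qquad\text{if $h$ is supported in }|y|\le3.
\]
Telescoping the sequence $\rho_k*\rho_k*a$, we write
\[
a=\rho_0*(\rho_0*a)+\sum_{k\ge0}(\rho_{k+1}+\rho_k)*h_k,\qquad h_k=(\rho_{k+1}-\rho_k)*a.
\]
Hence, for almost every $t$,
\[
[a(t,\cdot)]_\gamma\lesssim\|a(t,\cdot)\|_{L^m}+\sum_{k\ge0}2^{ks}\|h_k(t,\cdot)\|_{L^m}.
\]
The right side vanishes for $|t|>2$, and $\|h_k\|_{L^m(\R^n)}\lesssim\omega_m(a,2^{-k})$. Its integral in $t$ is therefore $O(\|a\|_{B^s_{m,1}})$.
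\end{proof}

We end with a Carleman estimate with bounded weight. The proof uses the radial energy of Cardoso and Vodev \cite{CV}, in the form given by Datchev \cite{Dat}.

\begin{lemma}\label{lem:carl}
Let $K,M\ge1$. Let $b\in C^1([0,\infty))$ satisfy $\inf_r\bra r^2b(r)>0$ and
\[
\int_0^\infty b\le8M,\qquad rb\le4M,\qquad K|b'|+K^2b^2\le\frac b{4M}.
\]
Put $\psi(r)=K\int_0^rb$, where $r=|x|$. Then for $z=1+i\epsilon$ and $v\in H^2(\R^n)$,
\[
\|b^{1/2}e^\psi v\|_{L^2}\le e^2\Bigl(\frac MK\Bigr)^{1/2}\|b^{-1/2}e^\psi(-\Delta-z)v\|_{L^2}
+C_{n,K,M}|\epsilon|^{1/2}\|v\|_{H^1}.
\]
\end{lemma}

\begin{proof}
Since $b^{-1/2}\lesssim\bra x$, cutting off and mollifying reduces the proof to $v\in C_c^\infty$. In polar coordinates, put
\[
u=r^{d/2}e^\psi v,\qquad F=r^{d/2}e^\psi(-\Delta-z)v,\qquad
\Lambda=-\Delta_{\mathbb S^{n-1}}+\tfrac{(n-1)(n-3)}4\ge0.
\]
Then
\[
F=-u''+2\psi'u'+(\psi''-\psi'^2+r^{-2}\Lambda-z)u.
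\]
Below, $|\cdot|$ and $(\cdot,\cdot)$ refer to $L^2(\mathbb S^{n-1})$. Define
\[
E(r)=|u'|^2+|u|^2-r^{-2}(\Lambda u,u),\qquad w(r)=\exp\Bigl(\frac1{2M}\int_0^rb\Bigr).
\]
We have $1\le w\le e^4$ and $w'\le2w/r$. The equation gives
\begin{align*}
(wE)'={}&w'(|u'|^2+|u|^2)+\Bigl(\frac{2w}r-w'\Bigr)r^{-2}(\Lambda u,u)+4w\psi'|u'|^2\\
&+2w\,\Re\bigl((\psi''-\psi'^2-i\epsilon)u-F,u'\bigr).
\end{align*}
The limit $E(0+)$ is zero if $n\ge4$, and it is a positive multiple of $|v(0)|^2$ if $n=3$. Thus $\int_0^\infty(wE)'\le0$. We discard the term containing $\Lambda$ and use
\[
2|\psi''-\psi'^2||u||u'|\le\frac b{4M}(|u|^2+|u'|^2),\qquad
2|F||u'|\le4Kb|u'|^2+\frac{|F|^2}{4Kb}.
\]
This leads to
\[
\frac1{4M}\int_0^\infty wb|u|^2\,dr\le\frac1{4K}\int_0^\infty\frac wb|F|^2\,dr
+2|\epsilon|\int_0^\infty w|u||u'|\,dr.
\]
The functions $\psi$ and $\psi'$ are bounded in terms of $K$ and $M$. By Hardy's inequality, the last integral is then at most $C_{n,K,M}\|v\|_{H^1}^2$, and the claim follows.
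\end{proof}

\end{document}
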